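\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Greedy}{\operatorname{Greedy}}

\title{The Byzantine Matroid Secretary Problem:\\ A Constant Ratio Against the Second-Best Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Byzantine secretary model of Bradac, Gupta, Singla and Zuzic, green
elements arrive at random times, red elements arrive at times chosen by an
adversary, and the colors are hidden. The best green element is out of reach in
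this model, so single-item algorithms compete with the second-best one. We study
the corresponding question for matroids: can one compete with the
\emph{second-best green basis}, the optimum that remains after the best green
basis is deleted? The best ratio implied by earlier work is
$O(\log r\cdot(\log^* n)^2)$ for $n$ elements and rank $r$.

We give a constant-competitive algorithm for every matroid and any number of red
elements. With another setting of its one parameter, the algorithm gets a
$1-O(k^{-1/6})$ fraction of the optimum that remains after the $k$ best green
bases are deleted. It runs in polynomial time, only compares values, and knows
neither $n$ nor the matroid in advance. We also show that a constant ratio is
impossible if the benchmark deletes only $o(r)$ green elements, or if the matroid
is replaced by an intersection of two matroids.

The algorithm uses past elements as thresholds and makes each threshold pay for
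itself: an element may serve as a threshold for a length of time proportional to
the gain that it is already known to have produced.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the matroid secretary problem~\cite{BIK07}, the elements of a matroid are
revealed one at a time together with their values. Each must be accepted or
rejected on the spot, and we want the accepted elements to form an independent
set of large value. If an adversary picks the order, nothing useful can be
guaranteed. If the order is uniformly random, a constant fraction of the optimum
can be obtained. For a single item this is the classical result of
Dynkin~\cite{Dyn63}. For general matroids it was conjectured for almost twenty
years, and it has recently been proved~\cite{Sin26,ABHM26,Hua26}.

These results need \emph{all} elements to be in random order, and the assumption
is a delicate one. One very large bid planted at the start makes Dynkin's
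algorithm reject everyone. To study such outliers, Bradac, Gupta, Singla and
Zuzic~\cite{BGSZ20} introduced the \emph{Byzantine secretary model}, in which an
unknown part of the input is random and the rest is adversarial. Good algorithms
are known in this model for packing problems with large
capacities~\cite{BGSZ20,AGMS22,GSW25}. For general matroids, however, the known
ratios grow with the size of the instance. This paper shows that every matroid
has a constant-competitive Byzantine algorithm, against the matroid analogue of
the second-highest bid.

\subsection{The Model and the Benchmark}
\label{sec:model}

An adversary chooses a matroid of rank $r$ on a set $U$ of $n$ elements, a value
$v(e)\ge 0$ for each element, and a partition of $U$ into \emph{green} elements
$G$ and \emph{red} elements $R$. It also chooses an arrival time $t_e\in[0,1]$
for each red element, and an order among simultaneous arrivals. After that, each
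green element draws its arrival time independently and uniformly from $[0,1]$.
The algorithm sees the values and arrival times but not the colors, and it may
test sets of arrived elements for independence. It is \emph{ordinal} if it uses
values only through comparisons. It is \emph{$C$-competitive} against a benchmark
$V$ if its expected value is at least $V/C$ on every instance.

Even for a single item, no constant ratio is possible against the best green
element $g_{\max}$~\cite{BGSZ20}. For this reason the benchmark
of~\cite{BGSZ20} is the \emph{leave-one-out} optimum, the value of the best
feasible subset of $G\setminus\{g_{\max}\}$. But a matroid can contain $r$ copies
of the single-item obstruction, and deleting one element disposes of only one of
them. We therefore delete one basis. Let $B_1$ be the maximum-value basis of $G$,
and let $B_{j+1}$ be the maximum-value basis of
$G\setminus(B_1\cup\dots\cup B_j)$. Our benchmarks are
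\begin{equation}
  \boxed{V^*_k := v(B_{k+1}) = \text{the green optimum after the $k$ best green bases are deleted.}}
\end{equation}
We call $B_2$ the \emph{second-best basis}. In rank one, $V_1^*$ is the value of
the second-best green element, so it equals the benchmark of~\cite{BGSZ20}. In a
graph, it is the value of the best green forest that is edge-disjoint from the
optimal one.

In general $V_1^*$ is at most the leave-one-out optimum, and it can be much
smaller; Proposition~\ref{prop:hard} below shows that some such weakening is
necessary. On the other hand, $V_1^*$ is comparable to the \emph{full} green
optimum whenever the green elements compete with each other. Indeed, any two
disjoint independent sets $I,J\subseteq G$ satisfy
$v(I)+v(J)\le v(B_1)+v(I\setminus B_1)+v(J\setminus B_1)\le v(B_1)+2V_1^*$.

\subsection{Our Results}
\label{sec:results}

Our main result is the following.

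\begin{theorem}[Second-Best Basis]
  \label{thm:main}
  There is an ordinal algorithm for the Byzantine secretary problem on general
  matroids that is $O(1)$-competitive against $V_1^*$.
\end{theorem}

The proof gives the ratio $10^4$, which we have not tried to optimize. The
algorithm uses polynomially many comparisons, independence queries and arithmetic
operations. It needs no advance knowledge of $n$, $r$, the matroid, or the scale
of the values. The best earlier bound against $V_1^*$ that we know of is
$O(\log r\cdot(\log^*n)^2)$. It follows from the guarantee of Argue, Gupta,
Molinaro and Singla~\cite{AGMS22} against the leave-one-out optimum.

If we delete a larger constant number of bases, the loss becomes arbitrarily
small. This needs no assumption about large capacities, and the number of deleted
bases does not depend on $n$ or $r$.

\begin{theorem}[Near-Optimality]
  \label{thm:near}
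  For every $\delta\in(0,1)$ there is an ordinal algorithm for the Byzantine
  secretary problem on general matroids whose expected value is at least
  $(1-\delta)V_k^*$ for all $k\ge(14/\delta)^6$.
\end{theorem}

Both guarantees hold at every value threshold: the expected number of selected
elements above the threshold is at least the stated fraction of the number of
benchmark elements above it. So in rank one, Theorem~\ref{thm:main} selects an
element at least as good as the second-best green element with constant
probability. This answers the single-item question of~\cite{BGSZ20}. The bounds
in~\cite{AGMS22} for that case are a probability of $\Omega(1/\log n)$ and a value
ratio of $O(\log^* n)$.

\medskip\noindent\textbf{Limits.}
Finally, one example (Appendix~\ref{sec:hard}) rules out two natural ways of
strengthening Theorem~\ref{thm:main}.

\begin{proposition}[Hard Benchmarks]
  \label{prop:hard}
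  For every $C\ge1$ there is $\delta>0$ such that the following hold for all
  large $r$, even if the algorithm sees the values and knows the constraints in
  advance.
  \begin{enumerate}[label=(\alph*),noitemsep]
  \item On partition matroids of rank $r$, no algorithm is $C$-competitive against
    the green optimum that remains after the $\lfloor\delta r\rfloor$ most
    valuable green elements are deleted.
  \item On intersections of two partition matroids, no algorithm is
    $C$-competitive against the best feasible green set that is disjoint from the
    optimal one.
  \end{enumerate}
\end{proposition}

By part~(a), a benchmark that deletes green elements must be allowed to delete
$\Omega(r)$ of them, and $V_1^*$ deletes at most $r$. Part~(b) contrasts with the
random-order model, where intersections of two matroids admit a constant ratio
against the full optimum~\cite{Sin26}. So Theorem~\ref{thm:main} is not an instance
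of a general method that makes every secretary algorithm robust.

\subsection{Related Work}
\label{sec:related}

The closest works are~\cite{BGSZ20} and~\cite{AGMS22}. Against the leave-one-out
optimum, the first gives ratios $O((\log^*n)^2)$ for a single item,
$O((\log\log n)^2)$ for partition matroids, and $O(\log n)$ for general matroids,
as well as near-optimal algorithms for large knapsacks. The second obtains the
improvements quoted above and treats packing integer programs. Ghuge, Singla and
Wang~\cite{GSW25} give near-optimal robust algorithms for resource allocation with
large budgets. Related models that mix random and adversarial arrivals appear
in~\cite{KM20,GKRS20}.

Without red elements, the ratio for general matroids went from
$O(\log r)$~\cite{BIK07} to $O(\log\log r)$~\cite{Lac14,FSZ15}. Constant ratios
were obtained by Singla~\cite{Sin26} and by Abdi et al.~\cite{ABHM26}, and the
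optimal ratio $e$ by Huang~\cite{Hua26}. These results compete with the full
optimum; we neither use them nor reprove them.

Some of our ingredients have earlier sources. Exchanging an arrival for the lowest
sampled element in its circuit is a standard idea~\cite{BIK07,BIKK07}. Bahrani et
al.~\cite{BBSW21} showed that greedy algorithms of this kind are not
constant-competitive against the full optimum. Sampling from a window in the middle
of the stream is the Two-Checkpoints subroutine of~\cite{BGSZ20}, which we extend
to matroids. The second-best disjoint solution is a familiar benchmark in frugal
mechanism design~\cite{Tal03}. Our rule of reinvesting confirmed gains is similar
in spirit to $\alpha$-investing in sequential hypothesis testing~\cite{FS08}.

\section{Preliminaries and Techniques}
\label{sec:prelims}

We write $x\succ y$, and say that $x$ is \emph{higher} than $y$, if $x$ has larger
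value. Ties are broken by a fixed order that does not depend on the arrival times.
Let $X_{\succ y}:=\{x\in X: x\succ y\}$. A set $P\subseteq U$ is an \emph{upper
set} if $y\in P$ and $x\succ y$ imply $x\in P$. The algorithm ignores loops and
elements that arrive at time $0$, so we assume that there are none.

The maximum-value basis of a set $X$ is
$\Greedy(X):=\{x\in X: x\notin\spn(X_{\succ x})\}$. For each upper set $P$, the set
$\Greedy(X)\cap P$ is a basis of $X\cap P$. Hence $|B_j\cap P|$ is non-increasing
in $j$, and
\begin{equation}
  \label{eq:spanned}
  y\in\spn\big((B_1)_{\succ y}\big)\qquad\text{for all } y\in G\setminus B_1 .
\end{equation}
Let $U(s,t]$ be the set of elements that arrive in the time interval $(s,t]$. We
say that $(s,t]$ \emph{covers} $y$ if $y\in\spn(U(s,t]_{\succ y})$. Whether this
holds does not depend on the arrival time of $y$.

\subsection{Two Useful Subroutines}
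\label{sec:subroutines}

\paragraph{Hold-and-Exchange.}
This subroutine is given a time $t$ and an independent set $A\subseteq U(0,t]$ of
past elements, which act as thresholds. It maintains a set $S$ of \emph{selected}
elements, initially empty, and a set $H$ of \emph{held} elements, initially $A$.
For every element $y$, define the flat
\[ F_y:=\spn(S\cup H_{\succ y}). \]
When an element $x$ arrives after time $t$, we reject it if $x\in F_x$. Otherwise
we add $x$ to $S$. If this creates a circuit in $S\cup H$, we \emph{release} the
lowest held element of the circuit, that is, we remove it from $H$.

\begin{lemma}
  \label{lem:exchange}
  Hold-and-Exchange keeps $S\cup H$ independent, and each flat $F_y$ only grows
  with time. At the end, the following hold.
  \begin{enumerate}[label=(\roman*),noitemsep]
  \item Every $x\in U(t,1]$ lies in $F_x$.
  \item Every $y\in A$ that is covered by $(t,1]$ has been released.
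  \item For every upper set $P$, we have $|S\cap P|\ge|(A\setminus H)\cap P|$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that $S\cup H$ is independent and that selecting $x$ creates a circuit.
  This circuit is unique. Since $x$ was not in $F_x$, the circuit contains a held
  element lower than $x$. So the released element $h$ exists and satisfies
  $x\succ h$, and releasing it restores independence. After the update we have
  $h\in\spn(S\cup H_{\succ h})$, so $h$ still lies in $F_y$ for every $y\prec h$.
  Thus no flat shrinks.

  Each arrival $x$ lies in $F_x$ right after it is processed, which gives~(i). If
  $x\succ y$ then $F_x\subseteq F_y$. So by~(i), an element $y$ covered by $(t,1]$
  lies in $F_y$ at the end. As $S\cup H$ is independent, $y\notin H$, which
  gives~(ii). Finally, each released element is matched with its own higher
  selected element, which gives~(iii).
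\end{proof}

\paragraph{Window Secretary.}
This subroutine is given times $0<s<t<1$. It ignores all elements that arrive by
time $s$, computes $A:=\Greedy(U(s,t])$, and runs Hold-and-Exchange with $A$ from
time $t$. The next lemma shows that each green element of $A\setminus B_1$ brings a
gain, even if $(t,1]$ is very unlikely to cover it.

\begin{lemma}[Window Lemma]
  \label{lem:window}
  For every upper set $P$, the output $S$ of Window Secretary satisfies
  \[ \E|S\cap P|\ \ge\ (1-t)\cdot\E\,|A\cap P\cap(G\setminus B_1)| . \]
\end{lemma}
\begin{proof}
  In terms of the final state, define
  \[ Y:=H\cap P\cap(G\setminus B_1),\qquad
     D:=\{e\in B_1\cap P:\ t_e\le s \text{ and } e\notin F_e\}. \]
  We first show that $|Y|\le|D|$. Fix $y\in Y$ and $e\in(B_1)_{\succ y}$, and note
  that $e\in P$. There are three cases.
  \begin{itemize}[noitemsep]
  \item If $t_e>t$, then $e\in F_e\subseteq F_y$ by Lemma~\ref{lem:exchange}(i).
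  \item If $s<t_e\le t$, then $e\in\spn(A_{\succ y})$. This is the initial value of
    $F_y$, so $e\in F_y$.
  \item If $t_e\le s$, then $e\in D$ or $e\in F_e\subseteq F_y$.
  \end{itemize}
  So~\eqref{eq:spanned} gives $y\in\spn(D\cup S\cup H_{\succ y})$. Going through $Y$
  from highest to lowest, we see that $D\cup S\cup(H\setminus Y)$ spans the
  independent set $S\cup H$. Hence $|Y|\le|D|$.

  Next, fix $e\in B_1\cap P$ and condition on all other arrival times. Let $F_e^-$
  be the final value of $F_e$ in the run where $e$ never arrives. If $t_e\le s$, the
  actual run is identical to that run. So $e\in D$ exactly when $t_e\le s$ and
  $e\notin F_e^-$. If $t_e>t$, the two runs agree until $e$ arrives, and at that
  moment $F_e\subseteq F_e^-$. So $e$ is selected whenever $t_e>t$ and
  $e\notin F_e^-$. Therefore $\Pr[e\in D]\le\frac{s}{1-t}\Pr[e\in S]$, and summing
  over $e$ gives $\E|D|\le\frac{s}{1-t}\E|S\cap P|$.

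  Every element of $A\cap P\cap(G\setminus B_1)$ is either released or in $Y$. By
  Lemma~\ref{lem:exchange}(iii), the expected number of these elements is at most
  $(1+\frac{s}{1-t})\,\E|S\cap P|\le\frac1{1-t}\,\E|S\cap P|$.
\end{proof}

\subsection{Our Techniques}
\label{sec:techniques}

The Window Lemma takes care of a benchmark element $y$ if some long interval fails
to cover it. The hard case is when higher elements cover $y$ over and over. Then
$y$ would be an excellent threshold, by Lemma~\ref{lem:exchange}(ii). But it is
hidden among many elements that are either too low to be valuable or too high to be
covered again.

\medskip\noindent\textbf{Thresholds that pay for themselves.}
We simulate a process that has an independent set $A_t$ of \emph{active} elements at
each time $t$, and we start Hold-and-Exchange with $A_t$ at a uniformly random time
$t$. Suppose that $y$ is active for a total time $w$ and is covered afterwards. Then
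$y$ accounts for $w$ selections of higher elements in expectation. The simulation
can observe this, and it rewards $y$ with further active time proportional to $w$.
Only the last such reward can be wasted. So above any threshold, the total active
time is at most a constant times our gain.

An element is \emph{blocked} when higher active elements span it, and it cannot be
active at those times. To block many independent green elements for a long time, the
adversary needs a lot of active time, and so it must give us a large gain. Since we
only count active elements, we never have to examine how the red elements sit in the
matroid.

\medskip\noindent\textbf{Growing from a small seed.}
Each element needs some initial credit, and this too must be paid for. We pay for it
by running Window Secretary on a random window with some probability. If $y$ is
covered about once in every $a$ units of time, this pays for a seed of order $a^2$,
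which can be arbitrarily small. But the credit grows geometrically as long as $y$
uses up its rewards. The adversary can outrun this growth only by making a gap
between coverings long compared with the age of $y$. Since the adversary does not
know when a green element arrives, such gaps typically cost only a constant factor
in total. Thus the credit of a green element stays comparable to the square of its
age, where age is measured in unblocked time. This holds however small the seed is,
which is why our bounds do not depend on $n$.

\section{Byzantine Secretary on General Matroids}
\label{sec:main}

The algorithm has one parameter $\e\in(0,\frac12]$. Let $\ALG$ be the set that it
selects. Both theorems follow from a single inequality.

\begin{lemma}
  \label{lem:main}
  Let $k\ge1$, let $P$ be an upper set with $m:=|B_{k+1}\cap P|>0$, and let
  $\gamma:=\E|\ALG\cap P|/m$. Then
  \begin{equation}
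    \label{eq:main}
    1\ \le\ \frac{1+3\e}{1-\e}\,\gamma
    +\Big(\frac{134\,\gamma}{(1-\e)\,\e^3k}\Big)^{1/3}
    +\Big(\frac{96\,\gamma}{\e k}\Big)^{1/4}.
  \end{equation}
\end{lemma}

\subsection{The Algorithm}
\label{sec:algorithm}

\paragraph{Epochs.}
Each element $y$ has its own checkpoints $b_0,b_1,\dots,b_q$. Set $b_0:=0$. If
$(b_{j-1},1]$ covers $y$, let $b_j$ be the smallest time such that $(b_{j-1},b_j]$
covers $y$. Otherwise set $q:=j$ and $b_q:=1$, and stop. The \emph{epochs} of $y$
are the intervals $E_j:=(b_{j-1},b_j]$ for $1\le j\le q$. Every epoch but the last
covers $y$, so $q\le n$. The last epoch may be empty. By construction,
\begin{equation}
  \label{eq:inside}
  (s,t]\text{ does not cover $y$ if } b_{j-1}<s<t<b_j\text{ for some $j$.}
\end{equation}

\paragraph{The credit process.}
We define the times at which each element is \emph{active}, going through the
elements from highest to lowest. An element $y$ is \emph{blocked} at time $t$ if it
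is spanned by the higher elements that are active at time $t$. Otherwise it is
\emph{free} at time $t$. (We use these terms also for times before $y$ arrives.)
Suppose that $y$ arrives in its epoch $E_i$.
\begin{enumerate}[noitemsep]
\item The initial \emph{credit} of $y$ is its \emph{seed},
  $\e\,(t_y-b_{i-1})(b_i-t_y)$.
\item The \emph{working epochs} of $y$ are $E_{i+2},E_{i+4},\dots$, as far as these
  exist. Outside them, $y$ is not active.
\item If $y$ starts a working epoch with credit $w$, then it is active during the
  first $3\e w$ units of its free time in that epoch, or during all of its free time
  in that epoch if there is less.
\item After each working epoch, the length of time for which $y$ was active in that
  epoch is added to its credit.
\end{enumerate}
Let $A_t$ be the set of elements that are active at time $t$. It is independent,
because none of its elements is spanned by the higher ones.

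An element can be active only after the epoch of its arrival has ended, and by then
its seed is known. Its checkpoints before time $t$ depend only on arrivals before
time $t$. So, by induction from the highest element down, $A_t$ is determined by the
input up to time $t$. It changes only when an epoch ends or an allowance in Step~3
runs out. There are $O(n^2)$ such events, so the process can be simulated in
polynomial time.

\paragraph{Selecting elements.}
The algorithm runs one of the following two options.
\begin{enumerate}[label=(\roman*),noitemsep]
\item With probability $\e$: let $s<t$ be two independent uniform points of $[0,1]$
  in sorted order, and run Window Secretary on $(s,t]$.
\item With probability $1-\e$: choose $t$ uniformly from $[0,1]$, simulate the credit
  process until time $t$ without selecting anything, and run Hold-and-Exchange with
  $A_t$ from time $t$.
\end{enumerate}
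In both cases $\ALG$ is independent, by Lemma~\ref{lem:exchange}.

\subsection{The Analysis}
\label{sec:analysis}

Fix an upper set $P$, and let $N:=\E|\ALG\cap P|$. Call the epoch $E_j$ of $y$
\emph{safe} if $j\le q-2$. If $t$ lies in a safe epoch $E_j$, then $(t,1]$ contains
$E_{j+1}$ and so covers $y$. At most two epochs are unsafe, and they are the last
ones. For each element $y$, define
\begin{itemize}[noitemsep]
\item $\beta_y$, the total time for which $y$ is blocked;
\item $f_y$, the total time in the safe epochs of $y$ for which $y$ is free;
\item $h_y$, the total length of the unsafe epochs of $y$.
\end{itemize}
Then
\begin{equation}
  \label{eq:split}
  1\le\beta_y+f_y+h_y .
\end{equation}
We bound each of the three terms using $N$. We will use that \emph{the epochs of $y$,
and the times at which $y$ is blocked, depend only on the arrival times of higher
elements}. If $y$ is green, they are therefore independent of $t_y$.

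Define the \emph{confirmed credit} $W(y)$ as follows. If $y$ arrives in an unsafe
epoch, then $W(y):=0$. Otherwise $W(y)$ is the seed of $y$ plus the total time for
which $y$ is active in its safe epochs. We first show that all confirmed credit,
including that of red elements, is backed by actual selections.

\begin{claim}[Credit Is Paid For]
  \label{clm:paid}
  $N\ge(1-\e)\sum_{y\in P}\E\,W(y)$.
\end{claim}
\begin{proof}
  Fix all arrival times. In both options, Lemma~\ref{lem:exchange}(ii) and~(iii) show
  that $|\ALG\cap P|$ is at least the number of $y\in P$ that are held at the starting
  time $t$ and covered by $(t,1]$. We bound the probability of this event for an
  element $y$ that arrives in a safe epoch $E_i$.

  In option~(i), the event occurs if $b_{i-1}<s<t_y\le t<b_i$. Indeed, then
  $y\in\Greedy(U(s,t])$ by~\eqref{eq:inside}, and $t$ lies in a safe epoch. The
  probability of choosing option~(i) with such a window is
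  $2\e(t_y-b_{i-1})(b_i-t_y)$, which is twice the seed. In option~(ii), the event
  occurs if $t$ lies in a safe epoch and $y$ is active at time $t$. So the total
  probability is at least $(1-\e)W(y)$.
\end{proof}

\begin{claim}[Blocked Time]
  \label{clm:blocked}
  Every independent set $I\subseteq P$ satisfies
  $\sum_{y\in I}\E\,\beta_y\le\frac{1+3\e}{1-\e}\,N$.
\end{claim}
\begin{proof}
  We first show that each element $x$ is active for a total time of at most
  $(1+3\e)W(x)$. If $x$ arrives in an unsafe epoch, it has no working epochs.
  Otherwise, it is active for at most $W(x)$ time in safe epochs. No two working
  epochs are consecutive, so at most one of them is unsafe. The element starts that
  epoch with credit exactly $W(x)$, and is active in it for at most $3\e W(x)$ time.

  The elements of $I$ that are blocked at time $t$ are independent and lie in
  $\spn(A_t\cap P)$, so there are at most $|A_t\cap P|$ of them. Hence
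  \[ \sum_{y\in I}\beta_y\ \le\ \int_0^1|A_t\cap P|\,dt\ \le\ (1+3\e)\sum_{x\in P}W(x). \]
  Now take expectations and apply Claim~\ref{clm:paid}.
\end{proof}

\begin{claim}[Unsafe Time]
  \label{clm:unsafe}
  $\sum_{y\in P\cap(G\setminus B_1)}\E[h_y^4]\le 96N/\e$.
\end{claim}
\begin{proof}
  Applying Lemma~\ref{lem:window} to option~(i) gives
  \[ N\ \ge\ \e\sum_{y\in P\cap(G\setminus B_1)}\ \iint_{0<s<t<1}
     2(1-t)\,\Pr\big[y\in\Greedy(U(s,t])\big]\,ds\,dt . \]
  Fix $y$ and condition on the arrival times of all higher elements. If
  $b_{j-1}<s<t<b_j$, then by~\eqref{eq:inside} we have $y\in\Greedy(U(s,t])$ exactly
  when $t_y\in(s,t]$. This has probability $t-s$. So the windows inside $E_j$
  contribute
  \[ \int_{b_{j-1}}^{b_j}(1-t)(t-b_{j-1})^2\,dt\ \ge\
     \int_{b_{j-1}}^{b_j}(b_j-t)(t-b_{j-1})^2\,dt\ =\ \frac{(b_j-b_{j-1})^4}{12} \]
  to the double integral. There are at most two unsafe epochs, so by convexity they
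  contribute at least $2(h_y/2)^4/12=h_y^4/96$.
\end{proof}

It remains to show that a green element with much free time collects much credit.
The next lemma isolates the calculation. In it, $a_1,\dots,a_p$ stand for the amounts
of free time in the safe epochs of one parity, and $z$ stands for the arrival time on
a clock that counts only this free time.

\begin{lemma}[Growth Lemma]
  \label{lem:growth}
  Let $a_1,\dots,a_p\ge0$, let $c_j:=a_1+\dots+a_j$ with $c_0:=0$, and suppose that
  $f:=c_p\le1$. For $z\in(c_{i-1},c_i)$ define
  \[ w_i:=\e\,(z-c_{i-1})(c_i-z),\qquad
     w_j:=w_{j-1}+\min\{a_j,\,3\e w_{j-1}\}\quad\text{for } i<j\le p, \]
  and let $w(z):=w_p$. Then
  \[ \int_0^f w(z)\,dz\ \ge\ \frac{\e^3f^3}{2e^2(1+\e)^2}. \]
\end{lemma}
\begin{proof}
  We may assume that $f>0$. Fix $z\in(c_{i-1},c_i)$. For $j\ge i$ define the age
  $u_j:=c_j-z\in(0,1]$ and the ratio $\rho_j:=\min\{\frac12,\,w_j/u_j^2\}$. Since
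  $\e\le\frac12$,
  \begin{equation}
    \label{eq:start}
    \rho_i\ \ge\ \e\cdot\min\Big\{1,\ \frac{z-c_{i-1}}{c_i-z}\Big\}.
  \end{equation}
  Now let $j>i$. If $w_j=w_{j-1}+a_j$, then
  \[ w_j\ \ge\ \rho_{j-1}\,(u_{j-1}^2+2a_j)\ \ge\ \rho_{j-1}\,u_j^2, \]
  because $2\rho_{j-1}\le1$ and $u_j^2-u_{j-1}^2=a_j(u_j+u_{j-1})\le2a_j$. Otherwise,
  \[ w_j\ =\ (1+3\e)\,w_{j-1}\ \ge\ (1+\e)^2\rho_{j-1}\,u_{j-1}^2 . \]
  As $u_j/u_{j-1}=1+a_j/u_{j-1}$, in both cases we get
  \begin{equation}
    \label{eq:step}
    \rho_j\ \ge\ \rho_{j-1}\cdot\min\Big\{1,\ \frac{1+\e}{1+a_j/u_{j-1}}\Big\}^2 .
  \end{equation}
  Write $\ln^+x:=\max\{0,\ln x\}$. Combining~\eqref{eq:start} and~\eqref{eq:step} with
  $w(z)\ge\rho_p\,(f-z)^2$ gives
  \begin{equation}
    \label{eq:log}
    \ln w(z)\ \ge\ \ln\e+2\ln(f-z)-\ln^+\frac{c_i-z}{z-c_{i-1}}
    -2\sum_{j:\,c_{j-1}>z}\ln^+\frac{1+a_j/(c_{j-1}-z)}{1+\e}.
  \end{equation}

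  We average~\eqref{eq:log} over $z\in(0,f)$. The average of $\ln(f-z)$ is $\ln f-1$.
  Next,
  \[ \int_{c_{i-1}}^{c_i}\ln^+\frac{c_i-z}{z-c_{i-1}}\,dz
     \ =\ a_i\int_0^{1/2}\ln\frac{1-x}{x}\,dx\ =\ a_i\ln2, \]
  so the average of this term is $\ln 2$. Finally, the $j$th term of the sum vanishes
  if $a_j=0$. Otherwise its integral over $z\in(0,c_{j-1})$ is at most
  \[ \int_0^{a_j/\e}\ln\frac{1+a_j/u}{1+\e}\,du
     \ =\ \Big[u\ln\frac{1+a_j/u}{1+\e}+a_j\ln(u+a_j)\Big]_{u=0}^{a_j/\e}
     \ =\ a_j\ln\frac{1+\e}{\e}. \]
  So the average of the whole sum is at most $\ln\frac{1+\e}{\e}$, whatever the value
  of $p$. By Jensen's inequality,
  \[ \frac1f\int_0^fw(z)\,dz\ \ge\ \exp\Big(\frac1f\int_0^f\ln w(z)\,dz\Big)
     \ \ge\ \e\cdot\frac{f^2}{e^2}\cdot\frac12\cdot\Big(\frac{\e}{1+\e}\Big)^2 .\qedhere \]
\end{proof}

\begin{claim}[Free Time]
  \label{clm:free}
  $\sum_{y\in P\cap G}\E[f_y^3]\le\dfrac{134\,N}{(1-\e)\,\e^3}$.
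\end{claim}
\begin{proof}
  Fix a green element $y$ and condition on the arrival times of all higher elements.
  This fixes the epochs and the free times of $y$, while $t_y$ remains uniform. Split
  the safe epochs into two classes by the parity of their index. Let $J_1,\dots,J_p$ be
  the epochs of one class, in order, and let $a_j$ be the amount of free time in $J_j$.
  Define $c_j$, $f$ and $w(\cdot)$ as in Lemma~\ref{lem:growth}.

  Let $\Phi$ be the set of free times in $J_1\cup\dots\cup J_p$, and let $z(t)$ be the
  measure of $\Phi\cap(0,t)$. The map $z$ carries Lebesgue measure on $\Phi$ to Lebesgue
  measure on $[0,f]$. Suppose that $t_y\in\Phi\cap J_i$. The distances from $t_y$ to the
  two ends of $J_i$ are at least $z(t_y)-c_{i-1}$ and $c_i-z(t_y)$, so the seed of $y$ is
  at least $w_i$. The safe working epochs of $y$ are $J_{i+1},\dots,J_p$. In them, its
  credit follows the recursion of Lemma~\ref{lem:growth}, which is increasing in the
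  initial value. Hence $W(y)\ge w(z(t_y))$. So the arrival times in $\Phi$ contribute at
  least $\e^3f^3/(2e^2(1+\e)^2)$ to the conditional expectation of $W(y)$.

  The values of $f$ for the two classes add up to $f_y$, so their cubes add up to at
  least $f_y^3/4$. Since $8e^2(1+\e)^2\le18e^2<134$, we get
  $\E\,W(y)\ge\e^3\,\E[f_y^3]/134$. Now sum over $y\in P\cap G$ and apply
  Claim~\ref{clm:paid}.
\end{proof}

The three claims combine to give the main inequality.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
  Each of $B_2,\dots,B_{k+1}$ has at least $m$ elements in $P$. Choose exactly $m$ such
  elements from each, and let $Y$ be the set of all $km$ chosen elements. Then
  $Y\subseteq P\cap(G\setminus B_1)$, and $Y$ is a union of $k$ independent sets. Let $y$
  be a uniformly random element of $Y$, independent of the arrival times. As
  $N=\gamma m$, Claims~\ref{clm:blocked}, \ref{clm:free} and~\ref{clm:unsafe} give
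  \[ \E\,\beta_y\le\frac{1+3\e}{1-\e}\,\gamma,\qquad
     \E[f_y^3]\le\frac{134\,\gamma}{(1-\e)\,\e^3k},\qquad
     \E[h_y^4]\le\frac{96\,\gamma}{\e k}. \]
  Take expectations in~\eqref{eq:split}, and use $\E f_y\le(\E[f_y^3])^{1/3}$ and
  $\E h_y\le(\E[h_y^4])^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:near}]
  Every set $X\subseteq U$ satisfies $v(X)=\int_0^\infty|X\cap P_\theta|\,d\theta$, where
  $P_\theta:=\{x: v(x)>\theta\}$ is an upper set. So it suffices to bound $\gamma$ from
  below in Lemma~\ref{lem:main}.

  For Theorem~\ref{thm:main}, take $k=1$ and $\e=\frac12$. Then~\eqref{eq:main} reads
  \[ 1\ \le\ 5\gamma+(2144\,\gamma)^{1/3}+(192\,\gamma)^{1/4}. \]
  If $\gamma\le10^{-4}$, the right side is at most $0.0005+0.6+0.38<1$. Hence
  $\gamma>10^{-4}$.

  For Theorem~\ref{thm:near}, take $\e=\delta/14$, so that $k\ge\e^{-6}$. We may assume
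  that $\gamma\le1$. The last two terms of~\eqref{eq:main} are then at most
  $(268\,\e^3)^{1/3}\le6.5\,\e$ and $(96\,\e^5)^{1/4}\le3.2\,\e$. Hence
  \[ \gamma\ \ge\ \frac{1-\e}{1+3\e}\,(1-10\e)\ \ge\ (1-4\e)(1-10\e)\ \ge\ 1-\delta .\qedhere \]
\end{proof}

\section{Conclusion}

For every matroid, we can obtain a constant fraction of the second-best green basis in
the presence of any number of adversarial arrivals. After deleting constantly many
bases, we can obtain nearly all of the remaining optimum. The proof uses the randomness
of one green arrival time at a time, and it needs no concentration bounds.

Several questions remain. What is the best constant in Theorem~\ref{thm:main}, and is it
the same for general matroids as for a single item? What is the right dependence of $k$
on $\delta$ in Theorem~\ref{thm:near}? Finally, Proposition~\ref{prop:hard}(b) concerns
elements that arrive one by one. It leaves open whether a constant ratio against the
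second-best solution is possible for edge-weighted bipartite matching, when each vertex
on one side arrives with all of its edges.

\appendix

\section{Hard Benchmarks}
\label{sec:hard}

We start from the increasing sequence of red elements that~\cite{BGSZ20} use to hide
$g_{\max}$. We give it explicit values, and then take many independent copies.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
  Fix an integer $L>9C$.

  \emph{A single-item gadget.} Let $D_1,\dots,D_L$ be independent, with $D_i$ uniform on
  $\{1,\dots,L^{2(L-i)}\}$, and let $X_i:=D_1+\dots+D_i$. The gadget has $L$ elements, with
  \emph{levels} $X_1<\dots<X_L$. An element of level $x$ has value $L^x$. The element $g$ of
  level $X_L$ is green and the others are red. The adversary draws $L-1$ independent uniform
  times, and presents the red elements at these times in increasing order of level.

  The position of $g$ among the $L$ arrivals is uniform, and it is independent of the levels
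  and of the sorted list of all $L$ arrival times. Fix an algorithm that selects at most one
  element. Let $p_i$ be the probability that it selects the $i$th arrival, given that $g$
  comes last. Then $\sum_ip_i\le1$. When $g$ comes last, the first $i$ levels are
  $(X_1,\dots,X_{i-1},X_i)$. When $g$ is in position $i$, they are
  $(X_1,\dots,X_{i-1},X_L)$. The difference $X_L-X_i$ is independent of $D_1,\dots,D_i$, and
  it is at most a $1/L$ fraction of the number of possible values of $D_i$. So these two
  vectors are within $1/L$ in total variation distance. Thus $g$ is selected with probability
  at most $\frac1L\sum_i(p_i+\frac1L)\le\frac2L$. Every red element has value at most
  $v(g)/L$, so
  \[ \E\big[v(\ALG)/v(g)\big]\le 3/L . \]
  Let $\mu:=1/\E[1/v(g)]$, and reweight the distribution of the levels by the density
  $\mu/v(g)$. This does not affect the arrival times. Under the new distribution,
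  $\E\,v(g)=\mu$ and every algorithm has expected value at most $3\mu/L$.

  \emph{Many copies.} Take $r$ independent copies of the reweighted gadget. Let $x_{\max}$ be
  the largest possible level. The ground set consists of all pairs $(c,x)$ with
  $1\le c\le r$ and $1\le x\le x_{\max}$, where $(c,x)$ is the element of level $x$ in copy
  $c$. Pairs that are not used by their copy are red, have value $0$, and arrive at time $1$.
  The first partition matroid allows one element from each copy. Any algorithm for this
  instance gives an algorithm for one copy, by simulating the other copies. So its expected
  value is at most $3r\mu/L<r\mu/(3C)$. By averaging over the instances, it suffices to show
  that each benchmark has expectation at least $r\mu/3$.

  For~(a), the set of all green elements is independent and has expected value $r\mu$. With
  $\delta:=\mu/(2L^{x_{\max}})$, deleting $\lfloor\delta r\rfloor$ elements removes value at
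  most $r\mu/2$.

  For~(b), let $\pi_x$ be the probability that $g$ has level $x$ in the reweighted gadget. Add
  a second partition matroid that allows $\kappa_x:=\lfloor r\pi_x/2\rfloor$ pairs with second
  coordinate $x$. This only restricts the algorithm further. If $n_x$ green elements have level
  $x$, an optimal green set contains $\min\{n_x,\kappa_x\}$ of them. The best feasible green
  set disjoint from it contains $\min\{\max\{n_x-\kappa_x,0\},\kappa_x\}$ of them. By the law of
  large numbers, the expected value of this second set is $(\frac12-o(1))\,r\mu$ as
  $r\to\infty$.
\end{proof}

\end{document}
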